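\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sO}{\mathscr O}
\newcommand{\sH}{\mathscr H}
\newcommand{\td}{\widetilde}
\newcommand{\ptrop}{\varphi_{\mathrm{trop}}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Lifting by going down]{Lifting by going down, and semipositive piecewise linear functions}
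\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and Rabinoff showed that semipositivity of a piecewise linear function on a Berkovich space is detected on curves and is preserved by pointwise limits. The main step is to lift subvarieties from the special fiber of a formal model. We deduce both of their lifting theorems, in a stronger form, from one application of the going-down theorem. We also give short proofs of the applications, of their affinoid Bieri--Groves theorem and of their maximum principle.
\end{abstract}

\keywords{Berkovich spaces, formal models, going-down theorem, semipositivity}
\subjclass{Primary 14G40; Secondary 14G22, 32P05, 32U05}

\maketitle

\section{Introduction}

The non-Archimedean contributions to the height of a variety are described by metrics coming from models of line bundles. Following Zhang \cite{Zh}, such a metric is called semipositive when the model is nef. Its local counterpart is a semipositive piecewise linear function. Nefness concerns curves in the special fiber, whereas potential theory concerns curves in the generic fiber. To compare the two, one has to lift curves.

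Gubler and Rabinoff \cite{GR} carried this out for good strictly analytic spaces over a complete, non-trivially valued non-Archimedean field $k$. This paper gives a simpler proof of their lifting theorems and of the resulting theorems on semipositivity. The last two sections, which are independent of the lifting argument, treat the remaining theorems announced in their introduction. No hypothesis is added, and no result proved in \cite{GR} is used. The local theory has been developed further in \cite{GR2,Wu}, but we know of no other proof of these theorems in this generality.

\subsection*{Lifting theorems}
The notation is recalled in Section~\ref{sec:prelim}. The central result is as follows.

\begin{thm}\label{i:lift}
Let $\fX$ be a formal model of a good, compact, strictly $k$-analytic space $X$. Let $Z\subset\fX_s$ be an irreducible closed subset of dimension $d$ with generic point $\xi$.
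\begin{enumerate}
\item Let $x\in\red^{-1}(\xi)$ and let $U$ be any strictly affinoid neighborhood of $x$. Then some irreducible $d$-dimensional Zariski-closed subspace $Y\subset U$ meets $\red^{-1}(\xi)$ at a point of the topological interior of $U$.
\item If $X$ is affinoid, then there is an irreducible $d$-dimensional Zariski-closed subspace $Y\subset X$ whose closure $\fY$ in $\fX$ has $Z$ as an irreducible component of $\fY_s$.
\end{enumerate}
\end{thm}

Part (1) contains the local lifting theorem \cite[Theorem 4.1]{GR}, where $Y$ is obtained only in some neighborhood of the new point. For affine $\fX$, part (2) is the affine lifting theorem \cite[Theorem 3.1]{GR}. The algebraic prototype is due to Gubler and K\"unnemann \cite[Theorem 4.1]{GK}.

The two parts have separate proofs in \cite{GR}. The affine one is an induction which uses the fiber over a Gauss point, generic flatness, Shilov boundaries and density of algebraic points. The local one, due to Ducros, uses Temkin's reduction of germs and Ducros's theorem on multisections of flat morphisms.

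We need none of these tools. Like \cite{GK,GR}, we begin with a Noether normalization. We choose it so that $Z$ lies over a coordinate subspace. That subspace has an obvious lift, and the going-down theorem turns it into a lift of $Z$. Any lifts of the coordinates will do, so we may take them to be quotients of functions on $U$. Their numerators then provide equations on all of $U$.

\subsection*{Semipositivity and restriction to curves}
The case $d=1$ leads to the next two theorems, which are from \cite[Section 5]{GR}. Here $X$ is any good strictly $k$-analytic space.

\begin{thm}\label{i:curves}
An $\R$-PL function $h$ on $X$ is semipositive at $x$ if and only if $h|_C$ is semipositive for all Zariski-closed curves $C$ in all sufficiently small strictly analytic neighborhoods of $x$.
\end{thm}

\begin{thm}\label{i:limits}
An $\R$-PL function on $X$ which is a pointwise limit of semipositive $\R$-PL functions is semipositive. For $\Lambda=\Z$ or $\Q$, the maximum of two semipositive $\Lambda$-PL functions is a semipositive $\Lambda$-PL function.
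\end{thm}

Algebraic versions of Theorem~\ref{i:limits} were proved by Boucksom, Favre and Jonsson \cite[Theorem 5.11]{BFJ} and by Gubler and Martin \cite{GM}. We follow \cite{GR} in passing to smooth curves and using Thuillier's subharmonic functions. On a curve we need only the slope formula and the finiteness of the boundary of an affinoid domain. These replace the arguments in \cite{GR} with currents, algebraization and local heights.

\subsection*{Affinoid Bieri--Groves theorem}
For invertible functions $\varphi=(\varphi_1,\dots,\varphi_n)$ on $X$, we write $\ptrop=(-\log|\varphi_i|)_i\colon X\to\R^n$.

\begin{thm}\label{i:BG}
If $X$ is strictly affinoid of pure dimension $d$, then $\ptrop(X)$ has pure dimension $d$ outside $\ptrop(\partial X)$.
\end{thm}

In \cite[Section 6]{GR} this is derived from Ducros's results on tropical germs and skeletons. We use Krull's height theorem instead.

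\subsection*{Maximum principle}
The last theorem is from \cite[Section 7]{GR}.

\begin{thm}\label{i:max}
Let $h$ be a piecewise smooth function on a good strictly $k$-analytic space $X$, psh in the sense of Chambert-Loir and Ducros. Then $h$ is constant near every point of $X\setminus\partial X$ at which it has a local maximum.
\end{thm}

We obtain it from a mean value inequality, which makes corner loci, tropical intersection theory and induction on the dimension unnecessary.

\section{Preliminaries}\label{sec:prelim}

We denote the valuation ring of $k$ by $k^\circ$, its maximal ideal by $k^{\circ\circ}$ and its residue field by $\td k$. The closed unit ball of dimension $n$ is $\bB^n$.

\subsection{Commutative algebra}\label{algebra}
We use two textbook theorems.

\emph{Noether normalization} \cite[Theorem 13.3]{Ei}. Let $D$ be a finitely generated $\td k$-algebra of dimension $n$, and let $\fp$ be a prime with $\dim D/\fp=d$. Then $D$ is finite over a polynomial subring $\td k[\tau_1,\dots,\tau_n]$ with $\tau_{d+1},\dots,\tau_n\in\fp$.

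\emph{Going down} \cite[Theorem 5.16]{AM}. Let $R\subset D$ be an integral extension of domains, with $R$ integrally closed. If $\fp$ is a prime of $D$ and $I\subset\fp\cap R$ is a prime of $R$, then $I=\fq\cap R$ for a prime $\fq\subset\fp$ of $D$.

The latter has no Noetherian hypothesis, and it applies to $R=k^\circ\langle T_1,\dots,T_n\rangle$. Indeed, the Tate algebra is factorial \cite[5.2.6]{BGR}, and its subring $R$ of power-bounded elements is integrally closed in it.

\subsection{Non-Archimedean geometry}\label{analytic}
Let $X$ be strictly affinoid. A \emph{rational domain} is a set $V=\{|f_1|,\dots,|f_r|\le|g|\}$, where $f_1,\dots,f_r,g\in\sO(X)$ have no common zero. Then $\sO(X)[1/g]$ has dense image in $\sO(V)$. Rational domains are stable under finite intersections, and every point has a basis of rational neighborhoods. By the Gerritzen--Grauert theorem, every strictly affinoid domain of $X$ is a finite union of rational domains. See \cite[6.1.4, 7.2.3, 7.3.5]{BGR} and \cite[\S2.2]{Be}.

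A nonempty analytic domain in an irreducible space of dimension $n$ has pure dimension $n$ \cite[\S1.5]{Du2}. A finite morphism $Y\to X$ maps $\partial Y$ into $\partial X$, and an affinoid space of positive dimension has nonempty boundary \cite[2.5.8, 2.5.13]{Be}.

\subsection{Models and formal geometry}\label{models}
A $k^\circ$-algebra $B$ is \emph{admissible} if it is a torsion-free quotient of some $k^\circ\langle S_1,\dots,S_m\rangle$. It is then $\pi$-adically complete and separated for $0\ne\pi\in k^{\circ\circ}$ \cite[\S1]{BL}. We put $B_s=B/k^{\circ\circ}B$. A \emph{formal model} of $X$ is a quasi-compact admissible formal scheme $\fX$ with generic fiber $\fX_\eta=X$. It is separated if $X$ is \cite[\S4]{BL}. We recall the following facts.
\begin{enumerate}
\item The map $\red\colon X\to\fX_s$ is surjective and functorial. If $X$ has pure dimension $n$, then so does $\fX_s$ \cite[Propositions 2.7 and 2.17]{GRW}.
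\item The closure in $\fX$ of a Zariski-closed subspace $Y\subset X$ is a closed formal subscheme which is a model of $Y$ \cite[Proposition 3.3]{Gu}.
\item For separated $X$, we have $x\notin\partial X$ if and only if the closure of $\red(x)$ is proper over $\td k$ \cite[Lemme 6.5.1]{CLD}.
\end{enumerate}

\subsection{PL functions}\label{PL}
A line bundle $\fL$ on $\fX$ with an identification $\fL|_X=\sO_X$ defines a function $h_\fL$ on $X$: if $s$ is a frame over an open $\fU$ and $1=fs$ on $\fU_\eta$, then $h_\fL=-\log|f|$ there. This extends linearly to models with coefficients in $\Lambda=\Z,\Q,\R$. A function $h$ is \emph{$\Lambda$-PL} if every point has arbitrarily small strictly affinoid neighborhoods on which $h$ is of this form. It is \emph{semipositive at $x$} if, on some such neighborhood of $x$, we can take $\fL$ \emph{nef}, that is, of nonnegative degree on all proper curves in the special fiber. These definitions agree with those of \cite{GR} by \cite[Propositions 5.8 and 7.1]{GJR}.

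As in \cite{GR}, we take the following basic properties from \cite[Lemma 7.4, Proposition 7.6, Remark 5.2]{GJR}.
\begin{enumerate}
\item The model does not matter: $h_\fL$ is semipositive on $\fX_\eta$ if and only if $\fL$ is nef.
\item Semipositivity is preserved by pullback. It is equivalent to semipositivity after extension of the ground field.
\item For $\Lambda=\Z$ or $\Q$, the maximum of two $\Lambda$-PL functions is $\Lambda$-PL.
\end{enumerate}

\section{The lifting theorem}\label{sec:lift}

We prove the following statement, of which Theorem~\ref{i:lift} is a special case.

\begin{thm}\label{lift}
Let $X$ be strictly affinoid, let $\fX$ be a quasi-compact admissible formal scheme, and let $\varphi\colon X\to\fX_\eta$ be a morphism. Let $x\in X$, and suppose that the closure of $\xi=\red(\varphi(x))$ has dimension $d$. Then every neighborhood $N$ of $x$ contains a point $z$ with $\red(\varphi(z))=\xi$ whose Zariski closure in $X$ has dimension $d$.
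\end{thm}

The main point is that common zeros of Noether coordinates can be lifted.

\begin{lem}\label{key}
Let $B$ be an admissible $k^\circ$-algebra such that $V=\Spf(B)_\eta$ has pure dimension $n$. Let $t_1,\dots,t_n\in B$, and assume that $B_s$ is finite over the $\td k$-algebra generated by their residues $\td t_i$.
\begin{enumerate}
\item The morphism $t=(t_1,\dots,t_n)\colon V\to\bB^n$ is finite.
\item For $0\le d\le n$, every common zero $\zeta\in\Spec(B_s)$ of $\td t_{d+1},\dots,\td t_n$ is the reduction of a common zero $z\in V$ of $t_{d+1},\dots,t_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Map $R=k^\circ\langle T_1,\dots,T_n\rangle$ to $B$ by $T_i\mapsto t_i$, and let $b_1,\dots,b_m$ be topological generators of $B$. By assumption there are monic polynomials $P_j$ over $R$ with $P_j(b_j)\in k^{\circ\circ}B$. These finitely many elements lie in $\pi B$ for a single nonzero $\pi\in k^{\circ\circ}$. Hence $B/\pi B$ is finite over $R/\pi R$. By $\pi$-adic completeness, $B$ is finite over $R$. This proves (1).

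Let $\fp\subset B$ be the prime corresponding to $\zeta$, and let $\fp_0\subset\fp$ be a minimal prime of $B$. Since $\pi$ is not a zero divisor, we have $\pi\notin\fp_0$. So $\fp_0$ defines an irreducible component of $V$. This component has dimension $n$ and is finite over $\bB^n$, hence $R\to B/\fp_0$ is injective.

The ideal $I=(T_{d+1},\dots,T_n)$ of $R$ is prime and is contained in the preimage of $\fp$. Going down for $R\subset B/\fp_0$ gives a prime $\fq\subset\fp$ of $B$ lying over $I$. The domain $B/\fq$ contains $R/I\supset k^\circ$, so it is admissible. Its special fiber contains $\zeta$ because $\fq\subset\fp$. By surjectivity of the reduction map, $\zeta$ is the reduction of a point $z\in\Spf(B/\fq)_\eta\subset V$. As $t_{d+1},\dots,t_n\in\fq$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
We replace $X$ by an irreducible component through $x$ and put $n=\dim X$. Let $\fU=\Spf(A)$ be an affine open subset of $\fX$ containing $\xi$. By \ref{analytic}, there is a rational domain $V=\{|f_1|,\dots,|f_r|\le|g|\}$ of $X$ with
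\[ x\in V\subset N\cap\varphi^{-1}(\fU_\eta). \]
It has pure dimension $n$. We do not require it to be a neighborhood of $x$.

Choose a surjection $k\langle S_1,\dots,S_m\rangle\to\sO(V)$ such that the images of the $S_j$ include the pullbacks of a set of topological generators of $A$. Let $B$ be the image of $k^\circ\langle S_1,\dots,S_m\rangle$. Then $\Spf(B)$ is a model of $V$, and $\varphi|_V$ extends to $\Spf(B)\to\fU$. The fiber of $\Spec(B_s)\to\fU_s$ over $\xi$ contains the reduction of $x$. As in \cite[Section 4]{GR}, we pick a closed point $\zeta$ of this fiber. Its residue field is finite over that of $\xi$, so its closure in $\Spec(B_s)$ has dimension $d$.

By Noether normalization, $B_s$ is finite over a subring $\td k[\tau_1,\dots,\tau_n]$ such that $\tau_{d+1},\dots,\tau_n$ vanish at $\zeta$. The lifts of $\tau_i$ to $B$ form a coset of $k^{\circ\circ}B$, which is open in $\sO(V)$ by the open mapping theorem. Since $\sO(X)[1/g]$ has dense image, we can choose lifts of the form
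\[ t_i=a_i/g^e\in B,\qquad a_i\in\sO(X). \]
Lemma~\ref{key} gives a point $z\in V$ which reduces to $\zeta$ and at which $a_{d+1},\dots,a_n$ vanish. In particular, $z\in N$ and $\red(\varphi(z))=\xi$.

Let $Y$ be the Zariski closure of $z$ in $X$, with its reduced structure. It is irreducible, so $Y\cap V$ has pure dimension $\dim Y$. The functions $a_{d+1},\dots,a_n$ vanish on $Y$. Hence the finite morphism $t$ maps $Y\cap V$ into $\bB^d\times\{0\}$, and $\dim Y\le d$. On the other hand, the closure of $Y\cap V$ in $\Spf(B)$ contains $\zeta$, so $\dim Y\ge d$ by \ref{models}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:lift}]
For (1), apply Theorem~\ref{lift} to the inclusion $U\to X$, with $N$ the topological interior of $U$ in $X$. For (2), apply (1) to $U=X$ and any $x\in\red^{-1}(\xi)$. Then $\fY_s$ has dimension $d$ and contains $Z$, so $Z$ is one of its irreducible components.
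\end{proof}

\section{Semipositive $\R$-PL functions}\label{sec:PL}

Since the lifted curve is closed in a prescribed affinoid, the curve criterion follows at once.

\begin{proof}[Proof of Theorem~\ref{i:curves}]
The condition is necessary because semipositivity is open and is preserved by pullback. Conversely, choose a sufficiently small strictly affinoid neighborhood $U$ of $x$ with $h|_U=h_\fL$ for a model $(\fU,\fL)$. Let $Z\subset\fU_s$ be an irreducible proper curve. By Theorem~\ref{i:lift}(2), it lies in the closure $\fY$ of a Zariski-closed curve $Y\subset U$. As $h|_Y$ is semipositive, $\fL|_\fY$ is nef by \ref{PL}(1). Thus $\deg_\fL(Z)\ge0$, and $\fL$ is nef.
\end{proof}

\subsection{Smooth curves}\label{curves}
Let $k$ be algebraically closed and let $C$ be a smooth (in particular boundaryless) strictly $k$-analytic curve. Following Thuillier \cite[D\'efinition 3.1.5]{Th}, a continuous function $u\colon C\to\R$ is \emph{subharmonic} if
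\begin{equation}\label{subh}
u\le g\ \text{ on }\partial V\quad\Longrightarrow\quad u\le g\ \text{ on }V
\end{equation}
for every strictly affinoid domain $V\subset C$ and every harmonic function $g$ on $V$. The set $\partial V$ is finite. We need two standard facts.
\begin{enumerate}
\item An $\R$-PL function $u$ is \emph{lisse} in Thuillier's sense. Its Laplacian has mass $\Delta_z(u)=\sum_v\partial_vu(z)$ at $z$, the sum of the outgoing slopes along the branches $v$ at $z$. This mass is zero if $u=\log|f|$ near $z$ with $f$ invertible. The function $u$ is subharmonic if and only if $\Delta_z(u)\ge0$ for all $z$. See \cite[\S\S2.3, 3.2 and Proposition 3.4.4]{Th}.
\item \emph{Slope formula.} Let $z$ be of type 2, and let $C_z$ be the smooth projective $\td k$-curve with function field $\td\sH(z)$. The branches at $z$ correspond to the closed points of $C_z$. Let $f$ be analytic on a strictly analytic domain containing $z$ and a branch $v$, with $|f(z)|=1$. Then $-\log|f|$ has slope $\ord_v(\td f)$ along $v$, where $\td f\in\td\sH(z)$ is the residue of $f(z)$. See \cite[Theorem 5.15]{BPR}, and \cite[\S3]{CTT} for curves with boundary.
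\end{enumerate}

The next lemma is a local form of the known relation between slopes and degrees; compare \cite[Theorem 2.6]{KRZ}.

\begin{lem}\label{slope}
Let $k$ and $C$ be as in \ref{curves}. Let $\varphi\colon C\to X$ be a morphism to a strictly affinoid space, and let $u=h_\fL\circ\varphi$ for a model $(\fX,\fL)$ with real coefficients. For $z\in C$, let $Z$ be the closure of $\red(\varphi(z))$ in $\fX_s$. Then either $Z$ is a point and $\Delta_z(u)=0$, or $Z$ is a proper curve and
\[ \Delta_z(u)=[\td\sH(z):\td k(Z)]\cdot\deg_\fL(Z). \]
\end{lem}

\begin{proof}
By linearity we may assume that $\fL$ is a line bundle. Cover $Z$ by finitely many affine open subsets $\fU_i$ of $\fX$ which meet $Z$ and on which $\fL$ has a frame $s_i$. The domains $V_i=\varphi^{-1}(\fU_{i,\eta})$ contain $z$, and they cover a neighborhood of $z$ since $\red^{-1}(Z)$ is open. On $V_i$ we have $1=f_i\,\varphi^*s_i$ and $u=-\log|f_i|$ with $f_i$ invertible. If $Z$ is a point, then one $\fU_i$ suffices, and so $\Delta_z(u)=0$.

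Otherwise, the inclusion $\td k(Z)\subset\td\sH(z)$ shows that $Z$ is a curve and that $z$ has type 2. Each branch $v$ at $z$ lies in some $V_i$. The elements of $\sO(\fU_i)$ are bounded by $1$ on $V_i$, so their residues are regular at $v$ by the slope formula. Thus the inclusion of function fields defines a morphism $p\colon C_z\to Z$, with $p(v)\in\fU_i$ whenever $v$ lies in $V_i$. As $p$ is dominant and $Z$ is separated, $Z$ is proper.

Choose $c\in k^\times$ with $|c|=e^{u(z)}$, so that $|cf_i(z)|=1$ for all $i$. The sections $\td{cf_i}\cdot p^*s_i$ glue to a nonzero rational section of $p^*\fL$. By the slope formula, its order at each $v$ is $\partial_vu(z)$. Summing over $v$ gives $\Delta_z(u)=\deg(p^*\fL)=\deg(p)\deg_\fL(Z)$.
\end{proof}

\begin{prop}\label{criterion}
Let $k$ be algebraically closed. An $\R$-PL function $h$ on a good strictly $k$-analytic space $X$ is semipositive if and only if $h\circ\varphi$ is subharmonic for every morphism $\varphi\colon C\to X$ from a smooth curve.
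\end{prop}

\begin{proof}
If $h$ is semipositive, then it is locally given by nef models. So $\Delta_z(h\circ\varphi)\ge0$ for all $z\in C$ by Lemma~\ref{slope}.

For the converse, we may assume that $X$ is strictly affinoid and that $h=h_\fL$ for a model $(\fX,\fL)$. Let $Z\subset\fX_s$ be an irreducible proper curve. Lift it to a curve $Y\subset X$ by Theorem~\ref{i:lift}(2), and let $Y'$ be the normalization of $Y$. Then $\varphi\colon Y'\to X$ is finite, and there is $z\in Y'$ such that $\varphi(z)$ reduces to the generic point of $Z$. We have $\varphi(z)\notin\partial X$ by \ref{models}(3), so $z$ lies in $C=Y'\setminus\partial Y'$. This curve is smooth since $k$ is algebraically closed. By assumption $\Delta_z(h\circ\varphi)\ge0$, and Lemma~\ref{slope} gives $\deg_\fL(Z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:limits}]
By \ref{PL}(2), we may assume that $k$ is algebraically closed. By Proposition~\ref{criterion} and \ref{PL}(3), it is enough to see that condition \eqref{subh} passes to maxima and to pointwise limits. For maxima this is clear. Suppose that subharmonic functions $u_j$ converge pointwise to $u$, and that $u\le g$ on $\partial V$. Since $\partial V$ is finite, $\varepsilon_j=\max_{\partial V}|u_j-u|$ tends to $0$. We have $u_j\le g+\varepsilon_j$ on $\partial V$, hence on $V$. In the limit, $u\le g$ on $V$.
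\end{proof}

\begin{rem}
Two further statements of \cite{GR} follow. Taking $\varphi=\mathrm{id}$ in Proposition~\ref{criterion} shows that semipositive functions on smooth curves are subharmonic. Hence $h$ is semipositive as soon as its pullbacks to smooth curves over one algebraically closed analytic extension field are semipositive.

Also, on a boundaryless space, an $\R$-PL function is semipositive at $x$ if and only if it is a uniform limit of locally Fubini--Study functions near $x$. As in \cite{GR}, necessity is \cite[Proposition 7.10]{GJR}. Sufficiency follows from Theorem~\ref{i:limits}, because locally Fubini--Study functions are semipositive.
\end{rem}

\section{The Bieri--Groves theorem for affinoid spaces}\label{sec:BG}

Let $X$ be strictly affinoid of pure dimension $d$. By results of Berkovich and Ducros \cite[Th\'eor\`eme 3.2]{Du1}, the set $P=\ptrop(X)$ is the support of a finite complex of polytopes of dimension at most $d$. We have to show that every maximal polytope of smaller dimension lies in the compact set $\ptrop(\partial X)$.

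\begin{proof}[Proof of Theorem~\ref{i:BG}]
Suppose that a maximal polytope $\sigma$ of dimension $e<d$ is not contained in $\ptrop(\partial X)$. Then $\Omega=\operatorname{relint}(\sigma)\setminus\ptrop(\partial X)$ is nonempty and open in $P$. Rig-points are dense in $X$ \cite[2.1.15]{Be}, so there is a rig-point $x$ with $\omega=\ptrop(x)\in\Omega$. After renumbering, the projection to the first $e$ coordinates is injective on $\sigma$.

The image of $x$ under $(\varphi_1,\dots,\varphi_e)$ is a closed point of $\mathbf A^e_k$, whose ideal has $e$ generators. The fiber over this point is therefore cut out in $X$ by $e$ equations. Let $Y$ be an irreducible component of the fiber containing $x$. By Krull's height theorem, $\dim Y\ge d-e>0$.

The first $e$ coordinates of $\ptrop$ are constant on $Y$, so $\ptrop(Y)\cap\Omega=\{\omega\}$. Thus $\omega$ is an isolated point of the connected set $\ptrop(Y)$, and $\ptrop(Y)=\{\omega\}$. But $\emptyset\ne\partial Y\subset\partial X$ by \ref{analytic}. This gives $\omega\in\ptrop(\partial X)$, a contradiction.
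\end{proof}

\section{The maximum principle}\label{sec:max}

\subsection{Forms and currents}\label{forms}
Theorem~\ref{i:max} is local, so let $X$ be strictly affinoid. If $X$ has pure dimension $d$, a continuous function $h$ is \emph{psh} if $\int_Xh\,d'd''\alpha\ge0$ for all positive smooth $(d-1,d-1)$-forms $\alpha$ with compact support in $X\setminus\partial X$ \cite[\S5.5]{CLD}. By Stokes' formula, adding a constant to $h$ does not change the integral. If $X$ has components of several dimensions, the condition is understood in each dimension separately. It is therefore enough to treat pure dimension $d\ge1$.

A piecewise smooth function is locally of the form $F\circ\ptrop$, with $F$ piecewise smooth on the tropical variety \cite[Section 10]{GJR}. We will only use that $F$ is continuous. Let $\gamma$ be a Lagerberg $(d,d)$-form with compact support in $\R^n\setminus\ptrop(\partial X)$. The construction of the integral in \cite[\S3]{CLD} gives
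\begin{equation}\label{integral}
\int_X(F\circ\ptrop)\,\ptrop^*\gamma=\sum_\sigma m_\sigma\int_\sigma F\gamma .
\end{equation}
Here $\sigma$ runs over the $d$-dimensional polytopes of a suitable decomposition of $\ptrop(X)$, and the weights $m_\sigma$ are positive.

The test forms below are the classical ones from the theory of Lelong numbers. Berndtsson \cite{Bn} uses the same device for Lagerberg forms on minimal submanifolds.

\begin{proof}[Proof of Theorem~\ref{i:max}]
Let $x\notin\partial X$ be a point where $h$ has a local maximum. After shrinking $X$ and adding a constant, we have $h=F\circ\ptrop\le0$ and $h(x)=0$.

As in \cite{GR}, we first arrange that $\omega=\ptrop(x)$ is not in $\ptrop(\partial X)$. In an affine model $\Spf(A)$ of $X$, the point $\red(x)$ is closed by \ref{models}(3). Lift generators of its ideal to $f_1,\dots,f_m\in A$. Adding elements of $k^{\circ\circ}$, we may assume that $f_i(x)\ne0$. Choose $\varepsilon\in|k^\times|$ smaller than all $|f_i(x)|$, and let $X'=\bigcap_i\{|f_i|\ge\varepsilon\}$. A point $y$ with $|f_i(y)|=|f_i(x)|$ for all $i$ has the same reduction as $x$, so $y\notin\partial X$. It also lies in the topological interior of $X'$, so $y\notin\partial X'$ \cite[3.1.3]{Be}. It now suffices to replace $X$ by $X'$ and to append the $f_i$ to $\varphi$.

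Take $\omega$ as the origin of $\R^n$. Choose $\rho>0$ such that the Euclidean ball $\|y\|<\rho$ misses $\ptrop(\partial X)$ and all polytopes not containing $0$. By Theorem~\ref{i:BG}, in this ball $\ptrop(X)$ is the union of the $d$-dimensional polytopes $\sigma\ni0$. Each of them agrees there with the cone over a subset $S_\sigma$ of the unit sphere.

Given a smooth function $\psi\ge0$ with compact support in $(0,\rho)$, put
\[ \chi(y)=\int_{\|y\|}^\infty s^{1-d}\psi(s)\,ds,\qquad \beta=\sum_{i=1}^nd'y_i\wedge d''y_i. \]
The function $\chi$ is smooth and nonnegative, with compact support in the ball. So $\ptrop^*(\chi\beta^{d-1})$ is a positive test form. On the linear span of $\sigma$, the form $d'd''\chi\wedge\beta^{d-1}$ is a positive constant times the Euclidean Laplacian of $\chi$ on that span times the volume form. At radius $r$ this Laplacian equals $-r^{1-d}\psi'(r)$. Since $h$ is psh, formula \eqref{integral} in polar coordinates gives
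\[ -\int_0^\rho M(r)\psi'(r)\,dr\ge0,\qquad\text{where}\quad M(r)=\sum_\sigma c_\sigma\int_{S_\sigma}F(r\theta)\,d\theta . \]
The constants $c_\sigma$ are positive and independent of $\psi$, and $d\theta$ is the $(d-1)$-dimensional spherical measure (the counting measure if $d=1$).

As $\psi$ is arbitrary, the continuous function $M$ is nondecreasing on $[0,\rho)$. But $M(0)=0$ and $M\le0$, so $M=0$. Since $F$ is continuous and $F\le0$, it vanishes on every $\sigma$ inside the ball. Hence $h=0$ on the preimage of the ball, which is a neighborhood of $x$.
\end{proof}

\begin{thebibliography}{GRW}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

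\bibitem[Bn]{Bn} B. Berndtsson, \emph{Superforms, supercurrents, minimal manifolds and Riemannian geometry}, arXiv:1805.00379.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Formal and rigid geometry I}, Math. Ann. 295 (1993).

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016).

\bibitem[CLD]{CLD} A. Chambert-Loir and A. Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277, version of 2012.

\bibitem[CTT]{CTT} A. Cohen, M. Temkin and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).

\bibitem[Du1]{Du1} A. Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012).

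\bibitem[Du2]{Du2} A. Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400 (2018).

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Gu]{Gu} W. Gubler, \emph{Local heights of subvarieties over non-Archimedean fields}, J. Reine Angew. Math. 498 (1998).

\bibitem[GJR]{GJR} W. Gubler, P. Jell and J. Rabinoff, \emph{Forms on Berkovich spaces based on harmonic tropicalizations}, arXiv:2111.05741. Numbering as cited in \cite{GR}.

\bibitem[GK]{GK} W. Gubler and K. K\"unnemann, \emph{Positivity properties of metrics and delta-forms}, J. Reine Angew. Math. 752 (2019).

\bibitem[GM]{GM} W. Gubler and F. Martin, \emph{On Zhang's semipositive metrics}, Doc. Math. 24 (2019), 331--372.

\bibitem[GR]{GR} W. Gubler and J. Rabinoff, \emph{On semipositive piecewise linear functions in non-archimedean analytic geometry}, arXiv:2503.05513.

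\bibitem[GR2]{GR2} W. Gubler and J. Rabinoff, \emph{Classically psh and pluriharmonic functions on Berkovich spaces}, arXiv:2506.13548.

\bibitem[GRW]{GRW} W. Gubler, J. Rabinoff and A. Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier 67 (2017).

\bibitem[KRZ]{KRZ} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. 165 (2016).

\bibitem[Th]{Th} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem[Wu]{Wu} L. Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\bibitem[Zh]{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\end{thebibliography}

\end{document}
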